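\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{thmI}[prop]{Theorem I}
\newtheorem{thmII}[prop]{Theorem II}
\newtheorem{thmIII}[prop]{Theorem III}
\newtheorem{thmIV}[prop]{Theorem IV}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\newtheorem{rems}[prop]{Remarks}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cJ}{\mathcal J}
\newcommand{\eps}{\varepsilon}
\newcommand{\scal}{\operatorname{scal}}
\renewcommand{\Re}{\operatorname{Re}}\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Quaternionic K\"ahler metrics and Legendrian submersions]
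{Quaternionic K\"ahler metrics\\ and Legendrian submersions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Calderbank's formula for the selfdual Einstein metric filling in an
Einstein-Weyl $3$-manifold is extended to all quaternionic dimensions. The
initial datum is an Einstein-Weyl space of rank $n$, which has dimension $3n$,
and the result is a quaternionic K\"ahler metric of dimension $4n$, rational
along the fibres of a vector bundle. The metrics obtained are precisely those
admitting a Legendrian submersion; in the Riemannian case this means that the
twistor space has a real Legendrian foliation of degree zero. Their conformal
infinities are quaternionic contact structures. Examples include, for every
$n$ and both signs of the scalar curvature, explicit Riemannian metrics
depending on $n$ holomorphic functions of one variable. For generic functions
these are proven to have no local Killing fields.
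\end{abstract}
\maketitle

\section*{Introduction}

This paper has three purposes: to carry the explicit form of the
Hitchin-LeBrun construction from dimension four to dimension $4n$, to decide
exactly which quaternionic K\"ahler metrics arise, and to write down such
metrics with no continuous symmetries.

LeBrun~\cite{LeBrun} showed that a real analytic conformal $3$-manifold is the
conformal infinity of a selfdual Einstein metric. Hitchin~\cite{Hitchin1}
observed that for an Einstein-Weyl space $(B,\mathsf c_B,D^B)$ with
minitwistor space $\cS$, the twistor space of this metric is open in
$P(T^*\cS)$. Calderbank~\cite[Theorem X]{Cal} found the metric itself. With
$u$ the reciprocal of his fibre coordinate $\mu_t$, it is
\begin{equation}\label{cal}
\bigl(u^2-\tfrac16\scal^B\bigr)\,\mathsf c_B+
\bigl(u^2-\tfrac16\scal^B\bigr)^{-1}\bigl(D^Bu+\tfrac12{*_B}F^B\bigr)^2.
\end{equation}
He also showed that these are exactly the selfdual Einstein metrics with a
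Legendrian selfdual conformal submersion.

In Theorem I~(\ref{main}), both statements are extended to all dimensions. The
base is now a $3n$-manifold with $TB\cong V\otimes W$, where $V$ has rank $n$
and $W$ is Euclidean of rank three. An integrability condition produces a
connection $D$, a torsion tensor $C$ and curvature tensors $P,\alpha$, and the
metric on the total space of $V^*$ is
\begin{equation*}
g=q(\theta,\theta)+q^{-1}(Du-\alpha,Du-\alpha),\qquad q=P+u\circ C-u\otimes u,
\end{equation*}
where $\theta$ is the solder form. No analyticity is assumed and all
signatures are allowed. Theorem II~(\ref{twistor}) characterizes the
Riemannian metrics of this form on the twistor space, and Theorem
III~(\ref{infinity}) identifies the conformal infinity. In Theorem
IV~(\ref{nokilling}) an explicit family in each dimension is shown to have no
Killing fields generically. For $n=1$ this is the family for which the same
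assertion is made, without proof, in~\cite{Cal}.

The closest earlier work in higher dimensions is due to Marchiafava and
Pantilie~\cite{MP}. The base spaces used here belong to their class of co-CR
quaternionic manifolds, and when $W$ is flat they are the $2$-hypercomplex
manifolds of Bielawski~\cite{Bielawski}. In~\cite{MP} a quaternionic K\"ahler
metric is obtained twistorially when the given manifold is a hypersurface in
its quaternionic extension, whereas $B$ has $n$ dimensions fewer than its
extension. Pantilie~\cite{Pantilie} obtains a quaternionic structure, with no
metric, from $P(T\cS)$; this bundle is in general different from $P(T^*\cS)$
when $n>1$. Biquard~\cite{Biquard} and Duchemin~\cite{Duchemin} prove that
quaternionic contact structures have quaternionic K\"ahler fillings, but these
are existence theorems and give no formula. Einstein metrics on affine bundles
of connections also occur, in split signature and over different base
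geometries, in~\cite{DM,CM}. Finally, the familiar explicit constructions in
dimension eight and above, such as~\cite{FS,Fowdar}, have Killing fields built
into them. An exception is Swann's join~\cite{Swann}, which can be applied to
four dimensional examples from dimension twelve onwards.

My proof differs from that of~\cite{Cal}, in that no Ricci tensor is computed.
Section~\ref{conn} recalls how a quaternionic K\"ahler metric is encoded in an
$\mathrm{SO}(3)$ connection, and section~\ref{EW} derives the structure
equations of $B$. In section~\ref{leg} the fibres of $V^*$ are viewed as
affine spaces of connections on $W$, and the main theorem is read off from the
curvature of the tautological connection. Sections~\ref{tw} and~\ref{ci} treat
the twistor space and the conformal infinity, and section~\ref{ex} contains
the examples. The results are local, and I make no claim about completeness.

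\section{Quaternionic K\"ahler metrics from connections}\label{conn}

For $\R^3$-valued forms write
$(\alpha\times\beta)_i=\eps_{ijk}\alpha_j\wedge\beta_k$; on $1$-forms this
product is symmetric. Repeated indices are summed, except in
section~\ref{ex}. If $W$ is an oriented Euclidean bundle of rank three, a
metric connection on $W$ has the form $d+\lambda\times$ in an oriented
orthonormal frame, and its curvature is the $W$-valued $2$-form
$F=d\lambda+\frac12\lambda\times\lambda$.

A vector $\zeta\in\C^3\smallsetminus0$ is \emph{null} if $\zeta\cdot\zeta=0$.
The group $\mathrm{SO}(3)$ is transitive on null lines, and for
$\zeta=(0,1,i)$ and $1$-forms $\alpha,\beta$,
\begin{equation}\label{ideal}
\zeta\cdot(\alpha\times\beta)=i\alpha_1\wedge(\zeta\cdot\beta)
+i\beta_1\wedge(\zeta\cdot\alpha).
\end{equation}
So for every null $\zeta$, the form $\zeta\cdot(\alpha\times\beta)$ lies in
the ideal generated by $\zeta\cdot\alpha$ and $\zeta\cdot\beta$.

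\begin{defn}
A $W$-valued $2$-form $\omega$ on a $4n$-manifold is \emph{quaternionic} if
its components are $\omega_i=g(J_i\cdot,\cdot)$, where $g$ is a
pseudo-Riemannian metric, $J_i^2=-\mathrm{id}$ and $J_1J_2=J_3$.
\end{defn}

The metric is determined by $\omega$, since $g=\omega_3\omega_1^{-1}\omega_2$
as a map from vectors to covectors, and $W$ is identified with the span of the
$J_i$. The form $\omega_2+i\omega_3$ is a nondegenerate $(2,0)$-form for
$J_1$. Hence
\begin{equation}\label{rank}
(\zeta\cdot\omega)^{n+1}=0\qquad\text{for all null }\zeta.
\end{equation}

For $n>1$, $g$ is \emph{quaternionic K\"ahler} if the Levi-Civita connection
$\nabla$ preserves $W$. It is then Einstein, and the curvature of $\nabla$ on
$W$ is $-\Lambda\omega$, with $\Lambda=\scal/4n(n+2)$. For $n=1$ this
curvature equation is taken as the definition, and it says that $g$ is
Einstein and selfdual, with $W=\Lambda^2_-$. These are consequences of the
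Bianchi identity, valid in any signature (see~\cite{AM,Besse,Salamon}). I call
$g$ \emph{normalized} if $\Lambda=1$. If $\Lambda\neq0$, then $\Lambda g$ is
normalized, so Riemannian metrics of negative scalar curvature correspond to
negative definite normalized metrics.

The following criterion is a form of Hitchin's lemma~\cite[Lemma
6.8]{Hitchin2}; compare~\cite{Swann}. In four dimensions it underlies the pure
connection approach to Einstein metrics (see~\cite{FKP}).

\begin{prop}\label{criterion}
Suppose $W$ has a metric connection with curvature $F$, and that $\omega=-F$
is quaternionic. Then its metric is normalized quaternionic K\"ahler, and the
given connection is the one induced by $\nabla$.
\end{prop}
\begin{proof}
Fix a point $m$ and a frame in which $\lambda$ vanishes at $m$. By the Bianchi
identity, $d\omega_i=0$ at $m$. The kernel of $\Omega=\omega_2+i\omega_3$ is
the $(0,1)$ tangent bundle of $J_1$, and for sections $X,Y$ of this kernel,
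$\iota_{[X,Y]}\Omega=\pm\iota_X\iota_Yd\Omega$. So the Nijenhuis tensor of
$J_1$ vanishes at $m$. Since $\nabla J_1$ depends linearly and pointwise on
this tensor and $d\omega_1$, it vanishes at $m$, and likewise so do
$\nabla J_2$ and $\nabla J_3$. Thus $\nabla$ preserves $W$ and induces the
given connection, whose curvature is $-\omega$.
\end{proof}

\begin{lem}\label{model}
Let $\eta_a,\theta^a_i$ $(1\le a\le n$, $1\le i\le3)$ be a coframe, let
$q_{ab}$ be symmetric, and put
$F=\eta_a\wedge\theta^a-\frac12q_{ab}\,\theta^a\times\theta^b$. Then $-F$ is
quaternionic if and only if $q$ is nondegenerate, and its metric is
\begin{equation*}
q(\theta,\theta)+q^{-1}(\eta,\eta)=q_{ab}\,\theta^a_i\theta^b_i+q^{ab}\eta_a\eta_b.
\end{equation*}
\end{lem}
\begin{proof}
Using $\mathrm{GL}(n,\R)$, make $q$ diagonal with entries
$\eps_a\in\{0,\pm1\}$. If some $\eps_a$ is zero, $F_1$ is degenerate.
Otherwise put $\theta^a_0=-\eps_a\eta_a$ for each $a$. Then
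$-F_i=\sum_a\eps_a(\theta^a_0\wedge\theta^a_i+\theta^a_j\wedge\theta^a_k)$ for
cyclic $(i,j,k)$, which is the standard quaternionic form with the stated
metric.
\end{proof}

\section{Einstein-Weyl spaces of higher rank}\label{EW}

Let $B$ be a $3n$-manifold with an isomorphism $\theta\colon TB\to V\otimes W$,
where $V$ is a real vector bundle of rank $n$ and $W$ is as above. Let $D$ be
a metric connection on $W$, with curvature $R$. Any connection on $V$ then
defines a torsion $d^D\theta$.

\begin{defn}\label{defEW}
$B$ is an \emph{Einstein-Weyl space of rank $n$} if for each $x\in B$ and each
null $\zeta\in W_x\otimes\C$, the $2$-forms $\zeta\cdot R$ and
$\zeta\cdot d^D\theta$ vanish on $V_x\otimes\zeta^\perp$.
\end{defn}

In local frames, $\theta$ consists of $\R^3$-valued $1$-forms
$\theta^1,\dots,\theta^n$. I write $\theta^0$ for the connection form of $D$,
so that $R=d\theta^0+\frac12\theta^0\times\theta^0$, and put
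$\Psi^a=d\theta^a+\theta^0\times\theta^a$. The definition requires
$\zeta\cdot R$ and $\zeta\cdot\Psi^a$ to lie in the ideal generated by
$\zeta\cdot\theta^1,\dots,\zeta\cdot\theta^n$. In particular it does not
depend on the connection chosen on $V$. It is the integrability condition for
the twistor distribution of~\cite{MP}, in the case where the minitwistor lines
have normal bundle $\cO(2)^{\oplus n}$, but I shall not need this.

\begin{prop}\label{structure}
$B$ is Einstein-Weyl if and only if there are a connection $\Gamma$ on $V$, a
$V^*$-valued $1$-form $\alpha$, and sections $C$ of $S^2V^*\otimes V$ and $P$
of $S^2V^*$, such that
\begin{equation}\label{se}
\begin{aligned}
\Psi^a+\Gamma^a_b\wedge\theta^b+\tfrac12C^a_{bc}\,\theta^b\times\theta^c&=0,\\
R+\alpha_b\wedge\theta^b+\tfrac12P_{bc}\,\theta^b\times\theta^c&=0.
\end{aligned}
\end{equation}
These objects are unique.
\end{prop}
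\begin{proof}
The equations are sufficient by~\eqref{ideal}. For the converse, consider a
bilinear map $\psi\colon\R^3\times\R^3\to\R^3$ such that
$\zeta\cdot\psi(x,y)=0$ whenever $\zeta$ is null and $x,y\in\zeta^\perp$. Its
skew and symmetric parts have the same property.

If $\psi$ is skew, then $\psi(x,y)=A(x\times y)$ for a matrix $A$. The cross
product of a basis of $\zeta^\perp$ is a nonzero multiple of $\zeta$, so
$\zeta\cdot A\zeta=0$ for all null $\zeta$. Therefore $Ax=tx+w\times x$ for
some scalar $t$ and vector $w$. If $\psi$ is symmetric and $x\ne0$ is real,
then $x^\perp\otimes\C$ is spanned by null vectors, so $\psi(x,x)$ is a
multiple of $x$. Being quadratic in $x$, it equals $(w'\cdot x)x$ for some
$w'$. In general, therefore,
\begin{equation*}
\psi(x,y)=(v\cdot x)\,y-(v'\cdot y)\,x+t\,x\times y,
\end{equation*}
and $v,v',t$ are unique because $x,y,x\times y$ are generically independent.

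Let $\Psi$ be one of $R,\Psi^1,\dots,\Psi^n$, and apply this to
$\psi_{bc}(x,y)=\Psi(e_b\otimes x,e_c\otimes y)$, where $e_b$ is the frame of
$V$. Skew symmetry of $\Psi$ gives $v'_{bc}=v_{cb}$ and $t_{bc}=t_{cb}$. Hence
$\Psi=\phi_c\wedge\theta^c+\frac12t_{bc}\theta^b\times\theta^c$, where
$\phi_c(e_b\otimes x)=v_{bc}\cdot x$. This proves~\eqref{se} locally.
Uniqueness shows that $\Gamma$ transforms as a connection and $\alpha,C,P$ as
tensors.
\end{proof}

From now on $D$ also denotes the connection on $V$. For a section $u$ of
$V^*$, the connection form $\theta^0+u_a\theta^a$ again satisfies
Definition~\ref{defEW}, by~\eqref{ideal}. I call such structures \emph{gauge
equivalent}. This change subtracts $u_b\delta^a_c+u_c\delta^a_b$ from
$C^a_{bc}$, so each class has exactly one member with $C$ tracefree.

\begin{rem}\label{rank1}
For $n=1$ this member has $C=0$. Then $V$ is, up to orientation, the density
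bundle $L^1$ of a conformal structure, and $D$ is a Weyl connection. The
second equation in~\eqref{se} says that the symmetric tracefree Ricci tensor
vanishes, and it gives $P=\frac16\scal^B$. If $F^B$ is the curvature of $V$,
the Bianchi identity $F^B\wedge\theta+R\times\theta=0$ becomes
$F^B\wedge\theta=\alpha\wedge(\theta\times\theta)$. Thus $2\alpha$ is the
usual Hodge dual of $F^B$, which is $-{*_B}F^B$ in the convention
of~\cite{Cal}.
\end{rem}

\section{Legendrian submersions and the main construction}\label{leg}

\begin{defn}
Let $M$ be a quaternionic K\"ahler $4n$-manifold. A submersion
$\pi\colon M\to B$ with $n$-dimensional fibres and vertical bundle $\cV$ is
\emph{Legendrian} if
\begin{enumerate}
\item $g$ is nondegenerate on $\cV$ and $\omega$ vanishes on $\cV$;
\item for any vertical vector fields $U,U'$, there is a vertical vector field
$U''$ with $\iota_Ud^\nabla(\iota_{U'}\omega)=\iota_{U''}\omega$.
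\end{enumerate}
\end{defn}

\begin{rem}
When $n=1$ the first condition is empty. A conformal submersion is Legendrian
in the sense of~\cite{Cal} when a nonvanishing vertical field satisfies
$\nabla_XU=\phi(X)U+\kappa X+SX$, with $S$ skew and commuting with the $J_i$.
Since $J_iS$ is symmetric,
\begin{equation*}
(d^\nabla\iota_U\omega)_i(U,X)=g(J_i\nabla_UU,X)-g(J_i\nabla_XU,U)
=(\phi(U)+2\kappa)\,\omega_i(U,X).
\end{equation*}
So the second condition holds. The selfduality of the submersion, which is a
hypothesis in~\cite{Cal}, is not used here.
\end{rem}

\begin{thmI}\label{main}
Let $B$ be an Einstein-Weyl space of rank $n$. On the total space of
$\pi\colon V^*\to B$, with tautological section $u$ of $\pi^*V^*$, put
\begin{equation*}
q=P+u\circ C-u\otimes u,\qquad\eta=Du-\alpha,
\end{equation*}
and let $M$ be the open set where $q$ is nondegenerate. Then
\begin{equation}\label{metric}
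g=q(\theta,\theta)+q^{-1}(\eta,\eta)
\end{equation}
is a quaternionic K\"ahler metric on $M$ with scalar curvature $4n(n+2)$, and
$\pi$ is a Legendrian submersion.

Conversely, every normalized quaternionic K\"ahler manifold with a Legendrian
submersion is locally of this form, for an Einstein-Weyl structure on the base
which is unique up to gauge equivalence.
\end{thmI}
\begin{proof}
Equip $\pi^*W$ with the connection whose connection form is
$\lambda=\theta^0+u_a\theta^a$. Its curvature is
\begin{equation}\label{curv}
F=du_a\wedge\theta^a+\Xi,\qquad
\Xi=R+u_a\Psi^a+\tfrac12u_au_b\,\theta^a\times\theta^b.
\end{equation}
Substituting from~\eqref{se} gives
\begin{equation}\label{curv2}
F=(du_b-u_a\Gamma^a_b-\alpha_b)\wedge\theta^b
-\tfrac12(P_{bc}+u_aC^a_{bc}-u_bu_c)\,\theta^b\times\theta^c.
\end{equation}
By Lemma~\ref{model}, $-F$ is quaternionic on $M$ with metric~\eqref{metric}.
By Proposition~\ref{criterion}, this metric is normalized quaternionic
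K\"ahler, and $\lambda$ is its Levi-Civita connection on $W$.

The metric on the fibres is $q^{-1}$, and $F$ vanishes on them. If
$U'=f_a\,\partial/\partial u_a$, then $\iota_{U'}F=f_a\theta^a$. Since
$\lambda$ has no vertical component and the $\theta^a$ are basic,
$\iota_Ud^\nabla(f_a\theta^a)=df_a(U)\,\theta^a$ for vertical $U$. Hence $\pi$
is Legendrian.

For the converse, identify $M$ locally with the product of $B$ and a ball,
with coordinates $y_a$ on the ball and $\partial_a=\partial/\partial y_a$. The
curvature $F=-\omega$ of $W$ vanishes on the fibres, so $W$ has an oriented
orthonormal frame which is parallel along them. In this frame the connection
form $\lambda$ has no vertical component. It is therefore a family of
$\R^3$-valued $1$-forms on $B$, parameterized by $y$, and
$\iota_{\partial_a}F=\partial_a\lambda$.

Condition (1) gives
$g(J_i\partial_a,J_j\partial_b)=\delta_{ij}\,g(\partial_a,\partial_b)$, which
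is a nondegenerate matrix. So the $3n$ components of the forms
$\partial_a\lambda$ are a coframe on $B$. Condition (2) says that
$\partial_b\partial_a\lambda$ is a linear combination of
$\partial_1\lambda,\dots,\partial_n\lambda$ with scalar coefficients.
Consequently, for each $x\in B$, the span of these $n$ elements of
$T^*_xB\otimes\R^3$ is independent of $y$. Let $\theta^0$ and $\theta^a$ be
the values of $\lambda$ and $\partial_a\lambda$ at the centre of the ball.
Then
\begin{equation*}
\lambda=\theta^0+u_a\theta^a
\end{equation*}
for functions $u_a$ which are local coordinates on the fibres, and $F$ is
given by~\eqref{curv}.

It remains to verify Definition~\ref{defEW}. For null $\zeta$, the coefficient
of $du_1\wedge\dots\wedge du_n$ in equation~\eqref{rank} gives
\begin{equation*}
(\zeta\cdot\theta^1)\wedge\dots\wedge(\zeta\cdot\theta^n)\wedge(\zeta\cdot\Xi)=0.
\end{equation*}
Thus $\zeta\cdot\Xi$ is in the ideal generated by the $\zeta\cdot\theta^a$,
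and by~\eqref{ideal} so is $\zeta\cdot(R+u_a\Psi^a)$. At each point of $B$
this holds for an open set of $u$, and hence for $\zeta\cdot R$ and each
$\zeta\cdot\Psi^a$ separately. So $B$ is Einstein-Weyl and~\eqref{curv2}
holds. By Lemma~\ref{model}, $q$ is nondegenerate and $g$ is~\eqref{metric}.

Finally, $W$ descends to $B$ as the bundle of sections parallel along the
fibres, and each fibre is open in an affine space of connections on this
bundle. That affine space determines $V$, $\theta$ and the gauge equivalence
class of $D$.
\end{proof}

\begin{rems}
Where $q$ is positive definite, $g$ is Riemannian with positive scalar
curvature. Where $q$ is negative definite, $-g$ is Riemannian with negative
scalar curvature. For $n=1$, Remark~\ref{rank1} shows that $-g$ is
exactly~\eqref{cal}. Since $\det q$ is polynomial in $u$, each fibre of $V^*$
either meets $M$ in a dense set or misses it. The second possibility does
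occur for $n>1$, for instance when $B$ is the flat space $\R^n\otimes\R^3$.

The tensors $C$ and $P$ make $\R e\oplus V$ into a bundle of commutative
algebras with unit $e$, by $xy=P(x,y)e+C(x,y)$ for $x,y\in V$. If $p$ is the
linear form with $p(e)=1$ and $p|_V=u$, then $q(x,y)=p(xy)-p(x)p(y)$ is the
covariance of $p$.
\end{rems}

\section{Twistor theory of Legendrian submersions}\label{tw}

Let $M$ be normalized quaternionic K\"ahler with a definite metric. I use the
following facts from~\cite{Salamon} (see also~\cite{Besse}). The unit sphere
bundle $Z$ of $W$ is a complex $(2n+1)$-manifold with real structure
$\sigma(J)=-J$, and its horizontal distribution is a holomorphic contact
structure. On a twistor line $Z_m$ this distribution is $E\otimes\cO(1)$,
where $E$ has a complex symplectic form $\Omega_E$, which is the Levi form,
and a quaternionic structure $j$, induced by $\sigma$, with
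$\Omega_E(e,je)\ne0$ for $e\neq0$. Its holomorphic sections over $Z_m$ are the
maps $J\mapsto X^{1,0}_J$ with $X\in T_mM\otimes\C$.

The frame bundle of $W$ maps to $Z$ by $(J_1,J_2,J_3)\mapsto J_1$. If
$\lambda$ is the principal connection form and $\zeta=(0,1,i)$, the
$(1,0)$-forms of $Z$ are spanned by the contact form $\zeta\cdot\lambda$ and
the forms $\zeta\cdot\iota_X\omega$.

A holomorphic foliation of $Z$ is Legendrian if its leaves have dimension $n$
and are tangent to the contact distribution. Its \emph{degree} is the degree
of its tangent bundle on twistor lines. A foliation of $M$ is Legendrian if it
is given locally by Legendrian submersions.

\begin{thmII}\label{twistor}
There is a bijection between Legendrian foliations $\cV$ of $M$ and
$\sigma$-invariant Legendrian foliations $L$ of $Z$ of degree zero, in which
$L_J$ is the horizontal lift of $\cV+J\cV$. Hence the twistor space of a
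definite metric~\eqref{metric} has such a foliation, and any metric whose
twistor space has one is locally given by~\eqref{metric}.
\end{thmII}
\begin{proof}
Given a totally real $\cV$, meaning one that satisfies condition (1), choose a
frame $U_a$ of $\cV$ and put $\beta^a=\iota_{U_a}\omega$. On the frame bundle
of $W$, the $(1,0)$-forms annihilating $L$ are spanned by
\begin{equation}\label{ann}
\zeta\cdot\lambda,\quad\zeta\cdot\beta^1,\ \dots,\ \zeta\cdot\beta^n.
\end{equation}

Suppose $\cV$ is Legendrian. By Theorem I these forms have the same span as
$\zeta\cdot\theta^0,\dots,\zeta\cdot\theta^n$, where $\theta^0$ is now the
principal connection form of $D$. By~\eqref{se} and~\eqref{ideal} they
generate a differential ideal, so $L$ is holomorphic and integrable. It is
horizontal of rank $n$ and $\sigma$-invariant, and the sections $U_a^{1,0}$
trivialize it on twistor lines.

Conversely let $L$ be given. On $Z_m$ it is a subbundle of $E\otimes\cO(1)$,
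so it is a sum of line bundles of degree at most one. The subspace
$H^0(Z_m,L\otimes\cO(-1))$ of $E$ is isotropic and $j$-invariant, hence zero.
So no summand has positive degree, and as the total degree is zero, $L$ is
trivial on $Z_m$. Therefore $H^0(Z_m,L)=\cV_m\otimes\C$ for a real
$n$-dimensional subspace $\cV_m$ of $T_mM$, and $L_J$ is the lift of
$\cV_m+J\cV_m$. These subspaces form a smooth bundle, being the kernels of a
smooth family of linear conditions of constant rank. Since $L$ is isotropic
for the Levi form, $\zeta\cdot\omega$ vanishes on $\cV$ for every null
$\zeta$. Thus $\omega$ vanishes on $\cV$, and (1) holds.

As $L$ is holomorphic and integrable, the forms~\eqref{ann} generate a
differential ideal for $\zeta=(0,1,i)$, and hence, by equivariance, for every
null $\zeta$. The common kernel of all these forms is the horizontal lift of
$\cV$, so $\cV$ is integrable. Now let $U$ be vertical and put
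$\beta'=\iota_Ud^\nabla\beta^a$. This is the contraction of $d\beta^a$ with
the horizontal lift of $U$, so $\zeta\cdot\beta'$ lies in the span
of~\eqref{ann}. It is a horizontal form, so it lies in the span of the
$\zeta\cdot\beta^b$. Null vectors span $\C^3$, so $\beta'=A_b\beta^b$ for
$3\times3$ matrices $A_b$, and every null vector is an eigenvector of each
transpose $A_b^T$. The $A_b$ are therefore scalar, which is condition (2). The
two constructions are evidently inverse.
\end{proof}

If $\cS$ is a local leaf space of $L$, projecting the contact hyperplanes
identifies $Z$ locally with $P(T^*\cS)$, as for any Legendrian fibration. This
is Hitchin's description, and for $n=1$ Theorem II recovers~\cite[Theorem
VII]{Cal}.

\section{The conformal infinity}\label{ci}

Choose a norm on $V^*$ and write $u=v/t$ with $|v|=1$ and $t>0$. Let $\Sigma$
be the open subset of the unit sphere bundle on which the restriction $c$ of
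$v\circ C$ to $\ker v\subset V$ is nondegenerate. It has dimension $4n-1$ and
carries the $W$-valued $1$-form $\beta=v_a\theta^a$, whose kernel $\cH$ has
corank three. Recall from~\cite{Biquard} that $\cH$ is a \emph{quaternionic
contact structure} if $d\beta|_\cH$ is quaternionic; I allow its metric to be
indefinite.

\begin{thmIII}\label{infinity}
$\cH$ is a quaternionic contact structure, and near $\Sigma\times\{t=0\}$,
\begin{equation*}
-g=\frac{dt^2+|\beta|^2}{t^2}+\frac\gamma t,
\end{equation*}
where $\gamma$ is smooth up to $t=0$ and restricts on $\cH$ to the metric of
$d\beta|_\cH$. Where $c$ is negative definite, $-g$ is Riemannian for small
$t$, and it is an asymptotically quaternionic hyperbolic metric with conformal
infinity $(\Sigma,\cH)$.
\end{thmIII}
\begin{proof}
Define a symmetric form $Q$ on $\R e\oplus V$, and a $1$-form $\varpi$ with
values in the dual bundle, by
\begin{equation*}
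Q=\begin{pmatrix}t&v\\ v&tP+v\circ C\end{pmatrix},\qquad
\varpi=(dt,\ Dv-t\alpha).
\end{equation*}
Both are smooth at $t=0$, and there $Q$ is invertible exactly when $c$ is. For
$t>0$, identify $V$ with a complement to $e$ by $x\mapsto x-u(x)e$. In this
splitting $Q=t\,\mathrm{diag}(1,q)$ and $\varpi=(dt,t\eta)$. Hence
\begin{align*}
q^{-1}(\eta,\eta)&=-t^{-2}dt^2+t^{-1}Q^{-1}(\varpi,\varpi),\\
q(\theta,\theta)&=-t^{-2}|\beta|^2+t^{-1}(tP+v\circ C)(\theta,\theta).
\end{align*}
This gives the stated form of $g$, with
$-\gamma=(tP+v\circ C)(\theta,\theta)+Q^{-1}(\varpi,\varpi)$.

On $\cH$, at $t=0$, the form $\theta$ takes values in $\ker v\otimes W$ and
$\varpi=(0,Dv)$. Let $\eta'$ be the restriction of the covector $Dv$ to
$\ker v$. The components of $\theta$ and $\eta'$ are a coframe of $\cH$.
Inverting $Q$, and using the first equation of~\eqref{se}, gives
\begin{equation*}
-\gamma|_\cH=c(\theta,\theta)+c^{-1}(\eta',\eta'),\qquad
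d\beta|_\cH=\eta'_a\wedge\theta^a-\tfrac12c_{ab}\,\theta^a\times\theta^b
\end{equation*}
in a frame of $\ker v$. Lemma~\ref{model}, in rank $n-1$, shows that
$d\beta|_\cH$ is quaternionic with metric $\gamma|_\cH$. If $c$ is negative
definite, then $Q$ has signature $(1,n)$ near $t=0$, so $q$ is negative
definite for small $t>0$.
\end{proof}

For $n=1$, $\Sigma$ is a double cover of $B$ and $|\beta|^2$ represents
$\mathsf c_B$. For $n>1$, formula~\eqref{metric} solves the filling problem
of~\cite{Biquard,Duchemin} in closed form for these contact structures.

\section{Examples and their symmetries}\label{ex}

The algebra $\R e\oplus V$ need not be associative. Let $\cJ=\R e\oplus V$ be
a real Jordan algebra with unit $e$. Tits~\cite{Tits} defined a Lie bracket on
$\mathrm{Der}(\cJ)\oplus(\cJ\otimes\R^3)$ in which derivations act naturally
and $[x\otimes w,y\otimes w']\equiv xy\otimes(w\times w')$ modulo derivations.
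Pull back the Maurer-Cartan form to a local transversal to the subgroup
generated by $\mathrm{Der}(\cJ)\oplus(e\otimes\R^3)$. The $\cJ\otimes\R^3$
component of the Maurer-Cartan equation is then~\eqref{se}. If $\cJ$ is
formally real, \eqref{metric} is positive definite on the nonempty open set of
$p$ with $p(x^2)>0$ for all $x\ne0$. The exceptional Jordan algebra gives a
metric of dimension $104$ with an infinitesimal action of $E_7$. I expect such
metrics to be among those associated to nilpotent orbits in~\cite{Swann}, and
so I turn to the opposite extreme.

Regard the inclusion $\nu\colon S^2\to\R^3$ as a vector valued function, and
give $S^2$ the complex structure $\nu\times$. Let $h=A+iH$ be holomorphic,
with $H>0$, on a connected open subset of $S^2$. On the product of this subset
with $\R\ni z$, put
\begin{equation*}
\theta=-\nu\,dz+(z+A)\,d\nu+H\,\nu\times d\nu,\qquad
\Gamma=-2\Re\frac{dz}{z+h},\qquad k=\frac{-2H}{|z+h|^2}.
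\end{equation*}
This is a coframe for the hyperCR-Toda spaces of Calderbank and
Tod~\cite{CT}, and
\begin{equation}\label{toda}
d\theta+\Gamma\wedge\theta+\tfrac12k\,\theta\times\theta=0.
\end{equation}
To check this, identify $\nu^\perp$ locally with $\C$, so that $d\nu$ becomes
a $(1,0)$-form $\tau=\tau_1+i\tau_2$ with $dh\wedge\tau=0$. The tangential and
normal components are
\begin{gather*}
\theta=\bigl((z+h)\tau,\ -dz\bigr),\qquad
d\theta=\bigl(2\,dz\wedge\tau,\ 2H\,\tau_1\wedge\tau_2\bigr),\\
\tfrac12\theta\times\theta=
\bigl(-i(z+h)\,dz\wedge\tau,\ |z+h|^2\,\tau_1\wedge\tau_2\bigr),
\end{gather*}
and~\eqref{toda} follows from $k=2\Im(z+h)^{-1}$.

Now take $n$ such functions $h_a$ and let $B$ be the product of the
corresponding spaces. Equations~\eqref{se} hold with $\theta^0$, $\alpha$ and
$P$ zero, with $\Gamma$ diagonal, and with $C^a_{aa}=k_a$ the only nonzero
components of $C$. Thus $q=\mathrm{diag}(k_au_a)-u\otimes u$. Put
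$s_a=u_a/k_a$ and $\eta_a=du_a-u_a\Gamma_a$. Inverting $q$ gives
\begin{equation}\label{example}
g=\sum_a\Bigl(k_au_a|\theta^a|^2+\frac{\eta_a^2}{k_au_a}\Bigr)
-\Bigl|\sum_au_a\theta^a\Bigr|^2
+\frac{\bigl(\sum_a\eta_a/k_a\bigr)^2}{1-\sum_as_a}.
\end{equation}
Since $q(x,x)=\sum s_a(k_ax_a)^2-(\sum s_ak_ax_a)^2$, the metric is positive
definite on $M_+$ and negative definite on $M_-$, where
\begin{equation*}
M_+=\{\text{all }s_a>0,\ \textstyle\sum s_a<1\},\qquad
M_-=\{\text{all }s_a<0\}.
\end{equation*}
Theorem III applies to $M_-$, with $c$ negative definite.

To study symmetries I shall degenerate $g$ to the first sum
in~\eqref{example}. Its summands are the hyperK\"ahler metrics that Gauduchon
and Tod~\cite{GT} associate to hyperCR spaces. On one factor, with $s>0$, put
$u=-\rho^2$, $y=\rho z$ and $x=\rho\nu\in\R^3$. Direct substitution gives
\begin{align}
u\theta&=x\,dy-y\,dx-\rho^2(A\,d\nu+H\,\nu\times d\nu),\label{lam}\\
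g_h:=ku|\theta|^2+\frac{\eta^2}{ku}
&=2\bigl(H|dx|^2+H^{-1}(dy+A\,d\rho)^2\bigr).\notag
\end{align}
So $g_h$ is a Gibbons-Hawking metric whose potential $H$ is homogeneous of
degree zero on $\R^3$. By Lemma~\ref{model} it is the metric of
$-d(u\theta)$.

Let $f$ be the squared norm of the curvature of $g_h$. Where $f\ne0$, define
scalar invariants $I_0=f^{-1/4}$, $I_1=|dI_0|^2$ and $I_2=I_0^2|dI_1|^2$. They
are independent of $y$, and by homogeneity $I_0=\rho\varphi_0$,
$I_1=\varphi_1$ and $I_2=\varphi_2$ for functions $\varphi_j$ on $S^2$. I call
$h$ \emph{generic} if $f\neq0$ and $d\varphi_1\wedge d\varphi_2\ne0$ at some
point.

\begin{lem}\label{generic}
The function $h$ is generic as soon as its $5$-jet at one point avoids a
certain closed nowhere dense set. If $h$ is generic, every Killing field of
$g_h$ on a connected open set is a constant multiple of $\partial_y$.
\end{lem}
\begin{proof}
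The function $f$ is a nonzero constant multiple of $H^{-1}\Delta^2(H^{-1})$,
where $\Delta$ is the flat Laplacian~\cite[\S2]{GW}. As $H$ is harmonic, this
expression is $4H^{-4}|\nabla^2H|^2$ plus terms of lower degree in the second
derivatives. So in a holomorphic coordinate $w$, $\rho^4f$ is a function of
the $2$-jet of $h$, and it is a polynomial in $h''$ with positive definite
quadratic leading part. With norms taken on $S^2$,
\begin{equation*}
\varphi_1=\frac{\varphi_0^2+|d\varphi_0|^2}{2H},\qquad
\varphi_2=\frac{\varphi_0^2\,|d\varphi_1|^2}{2H},
\end{equation*}
so $\varphi_j$ is a real analytic function of the $(j+2)$-jet.

If a real function $\varphi$ of the $r$-jet has
$\partial\varphi/\partial h^{(r)}\ne0$, then $d\varphi$ is
$2\Re\bigl((\partial\varphi/\partial h^{(r)})h^{(r+1)}dw\bigr)$ plus terms of
order at most $r$. It is thus an invertible real affine function of
$h^{(r+1)}$. Choose a $2$-jet with $f\ne0$ and
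$\partial\varphi_0/\partial h''\neq0$. Then choose $h'''$ with
$d\varphi_0\ne0$, so that $\partial\varphi_1/\partial h'''\ne0$. Then choose
$h^{(4)}$ with $d\varphi_1\ne0$, so that
$\partial\varphi_2/\partial h^{(4)}\ne0$. Finally choose $h^{(5)}$ with
$d\varphi_1\wedge d\varphi_2\ne0$. Now $d\varphi_1\wedge d\varphi_2$ is, up to
a power of $\rho^4f$, a real analytic function on the connected space of
$5$-jets with $H>0$. It is not identically zero, and this proves the first
claim.

If $h$ is generic, then by analyticity $dI_0,dI_1,dI_2$ are independent on a
dense open set. A Killing field annihilates them, so it has the form
$\phi\,\partial_y$. As $\partial_y$ is a nonvanishing Killing field, $\phi$ is
constant.
\end{proof}

\begin{thmIV}\label{nokilling}
Let $n\ge1$ and let $h_1,\dots,h_n$ be generic. With $g$ given
by~\eqref{example}, $(M_+,g)$ and $(M_-,-g)$ are Riemannian quaternionic
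K\"ahler $4n$-manifolds, of positive and negative scalar curvature
respectively. Neither has a nonzero Killing field on any open subset.
\end{thmIV}
\begin{proof}
Only the last assertion remains. Let $N$ be a product of small balls, one in
each factor $\{s_a>0\}$. For small $\eps\ne0$, the dilation $u\mapsto\eps u$
maps $N$ into $M_+$ or $M_-$, according to the sign of $\eps$. Let
$\eps g_\eps$ be the pullback of $g$, and put $\lambda=\sum u_a\theta^a$. The
Levi-Civita connection of $g_\eps$ on $W$ is $\eps\lambda$, and $g_\eps$ is
the metric of $-\Phi_\eps$, where
\begin{equation*}
\Phi_\eps=d\lambda+\tfrac12\eps\,\lambda\times\lambda.
\end{equation*}
The family $g_\eps$ extends analytically across $\eps=0$, and $g_0$ is the
product of the $g_{h_a}$.

\smallbreak
\emph{A family of Killing fields.} I use Nomizu's theorems~\cite{Nomizu} for
real analytic Riemannian metrics. Local Killing fields continue along paths,
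and their germs at a point correspond to the pairs $(K,\nabla K)$ at that
point which annihilate the curvature and all its covariant derivatives. The
Killing field is recovered from this pair by parallel transport for a
connection built from the metric.

Suppose that $M_+$ or $M_-$ has a nonzero local Killing field. Both are
connected, so $g_\eps$ has one on $N$ for all small $\eps$ of one sign. The
linear equations for $(K,\nabla K)$ at a point of $N$ have coefficients
analytic in $\eps$. Their maximal minors vanish on an interval, hence
identically. They therefore have a nonzero solution meromorphic in $\eps$, and
after multiplication by a power of $\eps$ it is analytic and nonzero at
$\eps=0$. This gives Killing fields $K=K_0+\eps K_1+\cdots$ of $g_\eps$,
smooth in $\eps$, with $K_0\neq0$.

Each $g_{h_a}$ is Ricci-flat and not flat, hence locally irreducible. So $K_0$
is a sum of Killing fields of the factors, and by Lemma~\ref{generic},
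$K_0=\sum c_a\partial_{y_a}$ with constants $c_a$. I shall show that every
$c_a$ is zero.

\smallbreak
\emph{Expansion in $\eps$.} For $\eps\ne0$, $K$ preserves the quaternionic
structure, as does any Killing field when the scalar curvature is nonzero. It
also preserves the Levi-Civita connection. So there is an $\R^3$-valued
function $\chi$ with
\begin{equation*}
\cL_K\Phi_\eps=\Phi_\eps\times\chi,\qquad
\eps\,\cL_K\lambda=d\chi+\eps\,\lambda\times\chi.
\end{equation*}
The map $\chi\mapsto\Phi_\eps\times\chi$ is injective even for $\eps=0$, so
$\chi=\chi_0+\eps\chi_1+\eps^2\chi_2+\cdots$ is smooth in $\eps$.
By~\eqref{lam}, $\cL_{\partial_{y_a}}\lambda=-dx_a$. Hence $K_0$ preserves
$d\lambda$, so $\chi_0=0$, and the second equation gives
\begin{equation*}
d\chi_1=-\sum_bc_b\,dx_b,\qquad\cL_{K_1}\lambda=d\chi_2+\lambda\times\chi_1.
\end{equation*}
Apply $\cL_{\partial_{y_a}}$ and then $d$ to the last equation. As $\chi_1$ is
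independent of $y_a$, the result is
\begin{equation*}
\cL_{[\partial_{y_a},K_1]}\,d\lambda=dx_a\times d\chi_1
=-\sum_bc_b\,dx_a\times dx_b.
\end{equation*}
Pull this back to a slice parallel to the $a$th factor, let $Y$ be the
component of $[\partial_{y_a},K_1]$ along the slice, and drop the index $a$.
With $\Phi=d(u\theta)$, this yields
\begin{equation}\label{obstruction}
\cL_Y\Phi=-c\;dx\times dx.
\end{equation}

\smallbreak
\emph{The obstruction.} Both $\Phi$ and $dx\times dx$ are invariant under
$\partial_y$. So $[\partial_y,Y]$ preserves $\Phi$, and hence $g_h$, and by
Lemma~\ref{generic} it equals $c'\partial_y$ for a constant $c'$.
By~\eqref{lam}, $\Phi-2\,dx\wedge dy$ is pulled back from $\R^3$.
Contracting~\eqref{obstruction} with $\partial_y$ therefore gives
$d(Yx)=-c'dx$, so that $Yx=b-c'x$ for a constant vector $b$. Also
$\partial_y(Yy)=c'$, so $Y$ has divergence $-2c'$ with respect to
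$\mathrm{vol}=dy\wedge dx_1\wedge dx_2\wedge dx_3$.

Now $\Phi_1\wedge\Phi_1$ is a nonzero constant multiple of $H\,\mathrm{vol}$,
and $\Phi_1\wedge(dx\times dx)_1$ is a nonzero constant multiple of
$\mathrm{vol}$. Computing $\cL_Y(\Phi_1\wedge\Phi_1)$
from~\eqref{obstruction} gives
\begin{equation*}
b\cdot\nabla H-2c'H=\kappa c
\end{equation*}
for a constant $\kappa\ne0$. The first term is homogeneous of degree $-1$ in
$x$ and the others have degree zero, so the first term vanishes. Since $g_h$
is not flat, $H$ is not constant, and therefore $c'=c=0$. Thus $K_0=0$, a
contradiction.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AM} D.~V. Alekseevsky and S.~Marchiafava, \textit{Quaternionic
structures on a manifold and subordinated structures}, Ann. Mat. Pura Appl.
\textbf{171} (1996).
\bibitem{Besse} A.~L. Besse, \textsl{Einstein Manifolds}, Springer, 1987.
\bibitem{Bielawski} R.~Bielawski, \textit{Manifolds with an $SU(2)$-action on
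the tangent bundle}, Trans. Amer. Math. Soc. \textbf{358} (2006).
\bibitem{Biquard} O.~Biquard, \textsl{M\'etriques d'Einstein asymptotiquement
sym\'etriques}, Ast\'erisque \textbf{265} (2000).
\bibitem{Cal} D.~M.~J. Calderbank, \textit{Selfdual Einstein metrics and
conformal submersions}, arXiv preprint, January 2000.
\bibitem{CT} D.~M.~J. Calderbank and K.~P. Tod, \textit{Einstein metrics,
hypercomplex structures and the Toda field equation}, Diff. Geom. Appl.
\textbf{14} (2001).
\bibitem{CM} A.~\v Cap and T.~Mettler, \textit{Geometric theory of Weyl
structures}, Commun. Contemp. Math. \textbf{25} (2023).
\bibitem{Duchemin} D.~Duchemin, \textit{Quaternionic contact structures in
dimension $7$}, Ann. Inst. Fourier \textbf{56} (2006).
\bibitem{DM} M.~Dunajski and T.~Mettler, \textit{Gauge theory on projective
surfaces and anti-self-dual Einstein metrics in dimension four}, J. Geom.
Anal. \textbf{28} (2018).
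\bibitem{FS} S.~Ferrara and S.~Sabharwal, \textit{Quaternionic manifolds for
type II superstring vacua of Calabi-Yau spaces}, Nucl. Phys. B \textbf{332}
(1990).
\bibitem{FKP} J.~Fine, K.~Krasnov and D.~Panov, \textit{A gauge theoretic
approach to Einstein $4$-manifolds}, New York J. Math. \textbf{20} (2014).
\bibitem{Fowdar} U.~Fowdar, \textit{Einstein metrics on bundles over
hyperK\"ahler manifolds}, arXiv:2105.04254.
\bibitem{GT} P.~Gauduchon and K.~P. Tod, \textit{Hyper-Hermitian metrics with
symmetry}, J. Geom. Phys. \textbf{25} (1998).
\bibitem{GW} M.~Gross and P.~M.~H. Wilson, \textit{Large complex structure
limits of K3 surfaces}, J. Diff. Geom. \textbf{55} (2000).
\bibitem{Hitchin1} N.~J. Hitchin, \textit{Complex manifolds and Einstein's
equations}, in \textsl{Twistor Geometry and Non-Linear Systems}, Lecture Notes
in Math. \textbf{970}, Springer, 1982.
\bibitem{Hitchin2} N.~J. Hitchin, \textit{The self-duality equations on a
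Riemann surface}, Proc. London Math. Soc. \textbf{55} (1987).
\bibitem{LeBrun} C.~R. LeBrun, \textit{$\mathcal H$-space with a cosmological
constant}, Proc. Roy. Soc. London A \textbf{380} (1982).
\bibitem{MP} S.~Marchiafava and R.~Pantilie, \textit{Twistor theory for co-CR
quaternionic manifolds and related structures}, arXiv:1106.5431.
\bibitem{Nomizu} K.~Nomizu, \textit{On local and global existence of Killing
vector fields}, Ann. of Math. \textbf{72} (1960).
\bibitem{Pantilie} R.~Pantilie, \textit{On the twistor space of a (co-)CR
quaternionic manifold}, arXiv:1201.3870.
\bibitem{Salamon} S.~M. Salamon, \textit{Quaternionic K\"ahler manifolds},
Invent. Math. \textbf{67} (1982).
\bibitem{Swann} A.~Swann, \textit{HyperK\"ahler and quaternionic K\"ahler
geometry}, Math. Ann. \textbf{289} (1991).
\bibitem{Tits} J.~Tits, \textit{Une classe d'alg\`ebres de Lie en relation
avec les alg\`ebres de Jordan}, Indag. Math. \textbf{24} (1962).
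\end{thebibliography}
\end{document}
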